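\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,microtype}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sK}{\mathbf K}
\newcommand{\sKH}{\mathbf{KH}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pT}{\mathbin{\widehat{\otimes}_{\pi}}}
\newcommand{\xT}{\otimes_{\max}}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\LA}{\longrightarrow}
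\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Algebraic and topological $K$-theory of real $\K$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the real case of Karoubi's Conjecture, in the
generality in which Karoubi and Wodzicki established it: the algebraic
and topological $K$-groups of an $H$-unital real Banach $\K$-ring agree
in all degrees. The proof combines excision with an Eilenberg swindle
on the dyadic subintervals of $[0,1]$. It needs no products, no Bott
elements and no finite coefficients, and the complex case comes out as
a corollary. With homotopy $K$-theory in place of algebraic $K$-theory,
the conclusion holds without $H$-unitality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the algebra of compact operators on a separable
infinite-dimensional Hilbert space. Karoubi's Conjecture \cite{Karoubi}
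predicts that the comparison map
\begin{equation}\label{eq:comp}
\ep_n\colon K_n(R)\LA K_n^\tp(R)\qquad(n\in\Z)
\end{equation}
is bijective when the Banach algebra $R$ has been stabilized by $\K$.
Over $\C$ this was proved by Suslin and Wodzicki \cite{SW} for stable
$C^*$-algebras, and by Wodzicki \cite{WodzickiECM} for $R=\K\pT A$ when
$A$ has a bounded one-sided approximate identity. Over $\R$, Karoubi and
Wodzicki \cite[Theorem 4.5]{KW} obtained a statement which covers both
kinds of stabilization and requires no approximate identity:
\emph{the map \eqref{eq:comp} is bijective for every real Banach
$\K$-ring $R$ that is $H$-unital over $\Q$.}

Their proof makes $K_*(R)$ a module over the graded ring $K_*(\K)$ and
moves the question to negative degrees by means of an invertible
element of $K_8(\K)$. The difficulty lies in finding that element. They
use the complex case, the structure of $K_*^\tp(\R)$, products in
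$K$-theory mod 16, and a class from the stable homotopy groups of
spheres. Suslin's theorem on the $K$-theory of $\R$ can replace the last
two ingredients.

The present proof uses none of these. We measure the failure of the
comparison by relative groups $G_n$ and construct two injections,
\begin{equation}\label{eq:two}
G_n(R)\into G_{n-1}\bigl(C_0(0,1)\pT R\bigr)
\qquad\text{and}\qquad
G_n(R)\into G_{n+1}\bigl((\B/\K)\pT R\bigr),
\end{equation}
where $\B/\K$ is the Calkin algebra. They lead from any degree to degree
0, where the relative groups vanish. Besides the basic properties of
algebraic and topological $K$-theory, we take from the literature two
general excision theorems. The first is that of Suslin and Wodzicki,
together with their results on $H$-unital algebras; it is an input to
\cite{KW} as well. The second is Weibel's, for homotopy $K$-theory. It is
needed only when $R$ has no bounded one-sided approximate identity.

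\smallskip
The ideas we combine have the following sources. The Calkin algebra was
used to treat negative degrees by Karoubi \cite{Karoubi}. Reaching
positive degrees through paths is the method of Higson \cite{Higson} and
of \cite{SW}, cf.\ \cite[Section 7]{Cortinas}. It relies on Higson's
theorem that stable split exact functors are homotopy invariant.
Kandelaki \cite{Kandelaki} derived the real form of that theorem from
homotopy invariance in Kasparov theory, and Inassaridze and Kandelaki
\cite{IK} used the real form to compare algebraic with smooth
$K$-theory for a class of stable Fr\'echet algebras with approximate
units. We need only a special case of Higson's theorem, concerning two
specific homomorphisms $C[0,1]\to\K$, and we prove it in full, without
Kasparov theory. The dyadic swindle that does this is due to Cuntz, Meyer
and Rosenberg \cite[Section 3.2]{CMR}; see also \cite{AC}. Passing through
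homotopy $K$-theory is the method of Corti\~nas and Thom \cite{CT}, who
treat complex algebras tensored with operator ideals.

Our contribution is the observation that this special case already
yields the first injection in \eqref{eq:two}, and that injections are
enough. Path algebras need not be shown to be acyclic. Of the structure of
a $\K$-ring we use only a factorization of the matrix stabilization map,
and that factorization survives tensoring with any algebra.

\smallskip
Section \ref{s:prelim} fixes the definitions and states the results we
quote. The swindle occupies Section \ref{s:swindle}. It is applied to
polynomial paths in Section \ref{s:KH} and to continuous paths in
Section \ref{s:main}, which contains the main result
(Theorem \ref{th:main}). An appendix supplies the one fact about
projective tensor products that calls for a proof.

\section{Excision, comparison maps and $\K$-rings}\label{s:prelim}

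Rings and their homomorphisms need not be unital, and $\otimes$ means
$\otimes_\Z$. Banach algebras and $C^*$-algebras are real, homomorphisms
of Banach algebras are continuous, and $\pT$ is the completed projective
tensor product over $\R$. We write $\B$ and $\K$ for the bounded and the
compact operators on a real separable infinite-dimensional Hilbert space
$H$, and fix an orthogonal projection $p\in\K$ of rank 1.

Let $\iota_l\colon A\to M_l(A)$ be the inclusion of the upper left
corner. A functor with values in abelian groups is \emph{matrix stable}
if it inverts the maps $\iota_l$. It is \emph{split exact} if it takes
extensions that are split by a homomorphism to short exact sequences.

For a ring $A$, the groups $K_n(A)$, $n\in\Z$, are the homotopy groups of
$\sK(A)$, the homotopy fiber of the map of nonconnective spectra
$\sK(\Z\ltimes A)\to\sK(\Z)$. The \emph{homotopy $K$-groups} $\KH_n(A)$
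are those of the realization
\[
\sKH(A)=\bigl|\sK(A[\Delta^\bullet])\bigr|,\qquad
A[\Delta^q]=A\otimes\Z[t_0,\dots,t_q]/(t_0+\dots+t_q-1).
\]
A $\Q$-algebra $A$ is \emph{$H$-unital} if its bar complex
$(A^{\otimes q},b')_{q\geq1}$ is acyclic. We shall use the following
results.

\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item\label{f:Bass}
For $n\leq0$, the functor $K_n$ is split exact on all rings
\cite[Chapter XII]{Bass}.

\smallskip
\item\label{f:SW}
A ring extension whose kernel is an $H$-unital $\Q$-algebra has a long
exact sequence of $K$-groups \cite[Theorem B]{SW}. The class of $H$-unital
$\Q$-algebras is closed under $\otimes$ \cite[Theorem 7.10]{SW}. It
contains the unital $\Q$-algebras. It also contains the Banach algebras
with a bounded one-sided approximate identity, hence all $C^*$-algebras
(\cite[Section 8]{WodzickiAnn}, \cite[Section 10]{SW}; this comes from
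the Cohen--Hewitt factorization theorem, which holds over $\R$ and $\C$).

\smallskip
\item\label{f:KH}
The functor $\sKH$ takes every ring extension to a homotopy fibration
\cite[Theorem 2.1]{Weibel}. If $K_n(A)\to K_n(A[t_1,\dots,t_q])$ is
bijective for all $q$ and all $n\leq n_0$, then $K_n(A)\to\KH_n(A)$ is
bijective for $n\leq n_0$. This is read off the spectral sequence of the
realization \cite[Section 1]{Weibel}.

\smallskip
\item\label{f:top}
Topological $K$-theory $\sK^\tp$ of Banach algebras is homotopy
invariant, has matrix stable homotopy groups, and takes extensions to
homotopy fibrations. The maps \eqref{eq:comp} come from a natural map of
spectra $\ep\colon\sK\to\sK^\tp$. For every Banach algebra, $\ep_0$ is
bijective and $\ep_1$ is surjective; see \cite[Theorem 2.1]{Rosenberg}.
\end{enumerate}

In each of \eqref{f:Bass}--\eqref{f:KH} one also has matrix stability.
Indeed, excision for the split extension
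$M_l(A)\into M_l(\Z\ltimes A)\onto M_l(\Z)$ reduces it to Morita
invariance for unital rings. Thus $\iota_l$ always induces an isomorphism
on $\KH_n$, and it does so on $K_n$ if $n\leq0$ or if $A$ is an
$H$-unital $\Q$-algebra.

\medskip
A real \emph{$\K$-ring} \cite[Section 3]{KW} is a ring $R$ with a
homomorphism $\lambda\colon\K\otimes R\to R$ subject to two axioms. The
first, which we shall not need, says that $\lambda$ is associative up to
an automorphism of $R$. The second says that
\[
\theta\bigl(\iota_2(\lambda(p\otimes r))\bigr)=\iota_2(r)\qquad(r\in R)
\]
for some automorphism $\theta$ of $M_2(R)$. In a \emph{Banach $\K$-ring},
$\lambda$ induces a homomorphism of Banach algebras $\K\pT R\to R$ and
both automorphisms are continuous. The standard examples are $\K$, the
algebras $\K\pT A$, and the stable $C^*$-algebras $\K\xT A$. In each of
them $\lambda$ comes from the tensor product of operators and an
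identification of the Hilbert tensor square of $H$ with $H$.

Let us call a ring $A$ a \emph{weak $\K$-ring} if, for some $l$, there
is a homomorphism
\begin{equation}\label{eq:nu}
\nu\colon\K\otimes A\LA M_l(A)
\qquad\text{with}\qquad
\nu(p\otimes a)=\iota_l(a)\quad(a\in A).
\end{equation}
A Banach algebra $A$ is a \emph{weak Banach $\K$-ring} if $\nu$ can be
chosen to come from a homomorphism of Banach algebras
$\K\pT A\to M_l(A)$. Every (Banach) $\K$-ring is a weak one, with
$\nu=\theta\circ\iota_2\circ\lambda$.

If $A$ is a weak $\K$-ring, then so is $D\otimes A$ for any ring $D$:
tensor $\nu$ with $\id_D$. In the same way, if $A$ is a weak Banach
$\K$-ring, then so is $D\pT A$ for any Banach algebra $D$.

\section{Split exact functors and the unit interval}\label{s:swindle}

Consider the two $*$-homomorphisms
\[
e_0,e_1\colon C[0,1]\LA\K,\qquad e_s(f)=f(s)\,p.
\]

\begin{lemma}[cf.\ {\cite[Theorem 3.2.2]{Higson}, \cite[Section 3.2]{CMR}}]
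\label{lem:swindle}
Let $F$ be a split exact, matrix stable functor from real $C^*$-algebras
to abelian groups. Then $F(\B)=0$ and $F(e_0)=F(e_1)$.
\end{lemma}

\begin{proof}
Write $\varphi_*$ for $F(\varphi)$. We begin with two standard rules.

\emph{If $\varphi,\psi\colon D\to D'$ have orthogonal images, then
$(\varphi+\psi)_*=\varphi_*+\psi_*$.} For $\varphi+\psi$ is the diagonal
$D\to D\times D$ followed by $(x,y)\mapsto\varphi(x)+\psi(y)$, and
$F(D\times D)=F(D)\oplus F(D)$ by split exactness.

\emph{If $D$ is unital and $w\in D$ is an isometry, then
$\ad_w\colon x\mapsto wxw^*$ induces the identity of $F(D)$.} Both corner
embeddings $D\to M_2(D)$ induce isomorphisms, as they differ by an
automorphism. The endomorphism $\ad_{\operatorname{diag}(w,1)}$ fixes
the lower corner, so it induces the identity of $F(M_2(D))$. On the upper
corner it restricts to $\ad_w$.

\smallskip
All pairs $(H,p)$ are isomorphic. We may therefore assume that $H$ has an
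orthonormal basis $(\delta_I)$ indexed by the dyadic intervals
\[
I=\bigl[k2^{-m},(k+1)2^{-m}\bigr]\qquad(m\geq0,\ 0\leq k<2^m),
\]
and that $p$ projects onto $\R\delta_{[0,1]}$. Define isometries $u$ and
$v$ by $u\delta_I=\delta_{I'}$ and $v\delta_I=\delta_{I''}$, where $I'$
and $I''$ are the left and right halves of $I$. Each dyadic interval
other than $[0,1]$ is a half of exactly one dyadic interval, so
\[
H=pH\oplus uH\oplus vH.
\]
The isometries $v^ku$, $k\geq0$, have mutually orthogonal ranges. The
strongly convergent sum $\sigma(x)=\sum_{k\geq0}\ad_{v^ku}(x)$ thus
defines an endomorphism of $\B$, and $\sigma=\ad_u+\ad_v\circ\,\sigma$.
The two rules give $\sigma_*=\id+\sigma_*$, that is, $F(\B)=0$.

\smallskip
Let $\B^{(k)}\subset\B^k$ be the $C^*$-algebra of $k$-tuples whose
entries are all congruent modulo $\K$, and let
$\pi_{ij}\colon\B^{(3)}\to\B^{(2)}$ retain the entries $i$ and $j$.
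Projection to the middle entry is a split surjection $\B^{(3)}\to\B$ with
kernel $J=\K\times0\times\K$. As $F(\B)=0$, the map
$F(J)\to F(\B^{(3)})$ is bijective. On $J$, the homomorphism $\pi_{13}$
is the orthogonal sum of $\pi_{12}$ and $\pi_{23}$, so
$(\pi_{13})_*=(\pi_{12})_*+(\pi_{23})_*$ on all of $F(\B^{(3)})$.
Consequently, any three $*$-homomorphisms
$\alpha,\beta,\gamma\colon C[0,1]\to\B$ that agree modulo $\K$ satisfy
\begin{equation}\label{eq:cocycle}
(\alpha,\gamma)_*=(\alpha,\beta)_*+(\beta,\gamma)_*
\end{equation}
as maps $F(C[0,1])\to F(\B^{(2)})$.

Now let $\alpha(f)$, $\beta(f)$ and $\gamma(f)$ be the diagonal operators
that multiply $\delta_I$ by the value of $f$ at the left endpoint, the
midpoint and the right endpoint of $I$, respectively. They agree modulo
$\K$, because $f$ is uniformly continuous and only finitely many $I$ are
longer than a given positive number. Reading off the endpoints of $I'$
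and $I''$, we find
\[
\alpha=e_0+\ad_u\circ\,\alpha+\ad_v\circ\,\beta,\qquad
\gamma=e_1+\ad_u\circ\,\beta+\ad_v\circ\,\gamma.
\]
These sums are orthogonal, and $(u,u)$ and $(v,v)$ are isometries in
$\B^{(2)}$. Hence
\[
(\alpha,\gamma)_*=(e_0,e_1)_*+(\alpha,\beta)_*+(\beta,\gamma)_*,
\]
and comparison with \eqref{eq:cocycle} shows that $(e_0,e_1)_*=0$.

Finally, \eqref{eq:cocycle} for the triple $(e_0,e_1,0)$ gives
$(e_0,0)_*=(e_1,0)_*$. The embedding $\K\to\B^{(2)}$, $c\mapsto(c,0)$,
is the kernel of a split surjection, so it induces an injection.
Therefore $(e_0)_*=(e_1)_*$.
\end{proof}

\section{Homotopy $K$-theory of $\K$-rings}\label{s:KH}

Let $R$ be a weak $\K$-ring and $n$ an integer. Assume that $n\leq0$ or
that $R$ is an $H$-unital $\Q$-algebra. The ring $A=R[t_1,\dots,t_q]$ is
again a weak $\K$-ring, and by \eqref{f:SW} it is $H$-unital if $R$ is.
By \eqref{f:Bass} in the first case and \eqref{f:SW} in the second, the
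functor $D\mapsto K_n(D\otimes A)$ on real $C^*$-algebras is split exact
and matrix stable.

For $s=0,1$, let $\ev_s\colon A[t]\to A$ be evaluation at $t=s$. By
\eqref{eq:nu}, the composite
\[
A[t]=\Z[t]\otimes A\LA C[0,1]\otimes A
\xrightarrow{\ e_s\otimes\id\ }\K\otimes A
\xrightarrow{\ \nu\ }M_l(A)
\]
equals $\iota_l\circ\ev_s$. By Lemma \ref{lem:swindle}, its effect on
$K_n$ does not depend on $s$. Since $K_n(\iota_l)$ is bijective, we get
$K_n(\ev_0)=K_n(\ev_1)$.

Precompose with the homomorphism $A\to A[t]$ that substitutes $tt_i$ for
each $t_i$. Then $\ev_1$ becomes the identity of $A$, and $\ev_0$ becomes
the retraction of $A$ onto the constants $R$. Thus $K_n(R)\to K_n(A)$ is
bijective. In view of \eqref{f:KH}, this proves the following.

\begin{prop}\label{pr:KH}
For a weak $\K$-ring $R$, the map $K_n(R)\to\KH_n(R)$ is bijective for
$n\leq0$. If $R$ is an $H$-unital $\Q$-algebra, it is bijective for all
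$n\in\Z$.\qed
\end{prop}

The deduction of polynomial from continuous homotopy invariance follows
\cite{Rosenberg}. For tensor products of complex algebras with operator
ideals, compare \cite[Theorems 6.2.1 and 8.2.5]{CT}.

\section{$K$-theory of Banach $\K$-rings}\label{s:main}

Let $A$ be a Banach algebra. Regarding polynomials as continuous
functions on the standard simplices, we obtain maps of simplicial spectra
\[
\sK(A[\Delta^\bullet])\LA\sK\bigl(C(\Delta^\bullet,A)\bigr)
\xrightarrow{\ \ep\ }\sK^\tp\bigl(C(\Delta^\bullet,A)\bigr).
\]
By homotopy invariance, the inclusion of constant functions identifies
$\sK^\tp(A)$ with the realization of the last term. The comparison map
therefore factors naturally as
\begin{equation}\label{eq:factor}
\sK(A)\LA\sKH(A)\xrightarrow{\ \eta\ }\sK^\tp(A).
\end{equation}
Let $G_n(A)$ be the $n$-th homotopy group of the homotopy fiber of
$\eta$. By \eqref{f:KH} and \eqref{f:top}, the functors $G_n$ are matrix
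stable, and they have a long exact sequence for every extension of Banach
algebras. Since $\pT A$ preserves split extensions and commutes with
$M_l$, Lemma \ref{lem:swindle} applies to each of the functors
\[
D\longmapsto G_n(D\pT A).
\]

\begin{theorem}\label{th:KH}
For every weak Banach $\K$-ring $A$ and every $n\in\Z$, the map
$\eta_n\colon\KH_n(A)\to K_n^\tp(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
We show that $G_n(A)=0$ by induction on $|n|$, for all weak Banach
$\K$-rings at once. In the exact sequence
\[
\KH_1(A)\xrightarrow{\ \eta_1\ }K_1^\tp(A)\LA G_0(A)\LA
\KH_0(A)\xrightarrow{\ \eta_0\ }K_0^\tp(A),
\]
the map $\eta_1$ is surjective because $\ep_1$ is. The map $\eta_0$ is
bijective because $\ep_0$ and $K_0(A)\to\KH_0(A)$ are, the latter by
Proposition \ref{pr:KH}. Hence $G_0(A)=0$.

For the inductive step, let $j\colon A\to\K\pT A$ send $a$ to
$p\otimes a$. As $\nu\circ j=\iota_l$, the map $G_n(j)$ is injective for
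every $n$.

Suppose that $n>0$. Put $P=\{f\in C[0,1]\mid f(0)=0\}$. Evaluation at 1
gives an extension $C_0(0,1)\into P\onto\R$ with a bounded linear
section, hence an extension
\[
0\LA C_0(0,1)\pT A\LA P\pT A\xrightarrow{\ \rho\ }A\LA0.
\]
We have $j\circ\rho=(e_1|_P)\pT\id_A$, whereas $e_0|_P=0$.
Lemma \ref{lem:swindle} gives $G_n(j\circ\rho)=0$, and so $G_n(\rho)=0$.
The connecting homomorphism
\[
G_n(A)\LA G_{n-1}\bigl(C_0(0,1)\pT A\bigr)
\]
is therefore injective. Its target vanishes by induction, since
$C_0(0,1)\pT A$ is a weak Banach $\K$-ring.

Suppose that $n<0$. The sequence
\begin{equation}\label{eq:Calkin}
0\LA\K\pT A\LA\B\pT A\LA(\B/\K)\pT A\LA0
\end{equation}
is exact (Appendix \ref{ap:Calkin}), and $G_*(\B\pT A)=0$ by
Lemma \ref{lem:swindle}. Thus $G_n(j)$ embeds $G_n(A)$ into
\[
G_n(\K\pT A)\simeq G_{n+1}\bigl((\B/\K)\pT A\bigr),
\]
which again vanishes by induction.
\end{proof}

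When $A$ is also $H$-unital, both maps in \eqref{eq:factor} are
equivalences, the first by Proposition \ref{pr:KH} and the second by
Theorem \ref{th:KH}. This completes the proof of the main result.

\begin{theorem}[cf.\ {\cite[Theorems 4.1 and 4.5]{KW}}]\label{th:main}
Let $R$ be a real Banach $\K$-ring, or more generally a weak Banach
$\K$-ring, which is $H$-unital over $\Q$. Then
\[
\ep_n\colon K_n(R)\LA K_n^\tp(R)
\]
is an isomorphism for every $n\in\Z$. In particular, this holds for
$R=\K$, for $R=\K\xT A$ with $A$ a real $C^*$-algebra, and for
$R=\K\pT A$ with $A$ a real Banach algebra having a bounded one-sided
approximate identity.\qed
\end{theorem}

\begin{remark}
For the three examples named in the theorem, homotopy $K$-theory and
Section \ref{s:KH} can be left out. The class of Banach algebras with a
bounded left approximate identity is closed under projective tensor
product with $C^*$-algebras, and likewise for right approximate
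identities. On either class, \eqref{f:SW} lets us run the proof of
Theorem \ref{th:KH} with the fiber of $\ep$ itself. The vanishing of
$G_0$ is then immediate from \eqref{f:top}.
\end{remark}

\begin{remark}
The complex case \cite[Theorem 3.3]{KW} is contained in
Theorem \ref{th:main}. Restricting $\lambda$ to the real compact
operators turns a complex Banach $\K$-ring into a weak real one, and
neither side of \eqref{eq:comp} depends on the ground field.

Stable retracts, which appear in that statement, are covered too. Suppose
that $\iota_l\colon R\to M_l(R)$ factors through an $H$-unital weak
Banach $\K$-ring $A$. Composing the two factors with the map $\nu$ of $A$
makes $R$ a weak Banach $\K$-ring. Moreover, on bar complexes $\iota_l$
has the left inverse
\[
x_1\otimes\dots\otimes x_q\longmapsto\sum_{i_1,\dots,i_{q-1}}
(x_1)_{1i_1}\otimes(x_2)_{i_1i_2}\otimes\dots\otimes(x_q)_{i_{q-1}1}.
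\]
The bar complex of $R$ is thus a retract of that of $A$, so $R$ is
$H$-unital.
\end{remark}

\begin{remark}
The hypothesis of $H$-unitality is not repeated in the statement of
\cite[Theorem 4.5]{KW}, but it is used in the proof there and it cannot
be dropped. Let $R=\K\pT N$, where $N$ is $\R$ with zero multiplication.
The homomorphisms $r\mapsto tr$, $0\leq t\leq1$, contract $R$, so
$K_1^\tp(R)=0$. On the other hand, the determinant over the commutative
ring $\Z\ltimes R$ shows that $1+R$ embeds into $K_1(R)$.
\end{remark}

\begin{remark}
The comparison map respects products, so the isomorphism of
Theorem \ref{th:main} is one of graded rings or modules wherever these
structures are defined. In particular, $K_*(\K)\simeq K_*^\tp(\R)$ as
graded rings, and Bott periodicity now provides an invertible element of
$K_8(\K)$. From this element Karoubi and Wodzicki derive the
8-periodicity of $K_*(R)$ for all $H$-unital $\K$-rings
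\cite[Theorem 4.4]{KW}, and from the comparison theorem they derive its
Hermitian analog \cite[Section 8]{KW}. Those two deductions apply
unchanged, and we make no claim to simplify them.
\end{remark}

\appendix

\section{The Calkin extension and $\pT$}\label{ap:Calkin}

The exactness of \eqref{eq:Calkin} is well known, and holds for any
Banach space $A$. Here is a direct proof.

Choose orthogonal projections $p_k$ of finite rank increasing strongly
to 1. Left multiplication by $p_k$ is a linear contraction
$L_k\colon\B\to\K$, and $L_k(c)\to c$ in norm for each $c\in\K$. For $x$
in the algebraic tensor product $\K\otimes_\R A$ we therefore have
\[
\|x\|_{\K\pT A}=\lim_{k\to\infty}\|(L_k\otimes\id)(x)\|_{\K\pT A}
\leq\|x\|_{\B\pT A}\leq\|x\|_{\K\pT A}.
\]
Hence $\K\pT A$ embeds isometrically into $\B\pT A$, with closed image.
The quotient is universal for the bounded bilinear maps from $\B\times A$
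to Banach spaces that vanish on $\K\times A$. These are exactly the
bounded bilinear maps on $(\B/\K)\times A$, so the quotient is
$(\B/\K)\pT A$.

\end{document}
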